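\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\ii}{\mathbf i}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\MCKP}{\textnormal{\textsc{MultiCKP}}}
\newcommand{\Multi}{\textnormal{\textsc{Multi}}}
\newcommand{\Sel}{\textnormal{\textsc{Select}}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Truthful Mechanisms for AC Power Allocation\\ in the Whole Quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
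In the complex-demand knapsack problem, users bid for complex-valued amounts of power, and the magnitude of the total is bounded. Chau, Elbassioni and Khonji gave a truthful PTAS for multi-minded users whose demands have arguments in $[0,\frac\pi2-\delta]$, and asked whether $\delta$ can be removed. We remove it, and reduce the exponent of the running time from $O(\cot^2\frac\delta2/\epsilon^2)$ to less than $\frac1{2\epsilon}+\frac12$. More precisely, for every integer $t\ge1$ we give a deterministic truthful $\frac t{t+1}$-approximation that computes the allocation and all payments for $N$ bids in time $\widetilde O(N^{\lceil t/2\rceil})$. Its only superlinear step is the exact solution of instances with $t$ users. We prove, without any complexity assumption, that every deterministic truthful mechanism with ratio above $\frac{t-1}t$ can be used to solve such instances. The two tasks therefore have the same complexity. Our construction also gives a truthful PTAS for every downward-closed capacity region of fixed dimension.
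\end{abstract}

\section{Introduction}

An auction for electric power must respect the rating of the line that delivers it. In an alternating current (AC) system, a demand is a complex number whose two components are active and reactive power, and the rating bounds the magnitude of the sum of the demands served. Choosing the most valuable demands under this quadratic constraint is the \emph{complex-demand knapsack problem} (CKP) of Yu and Chau \cite{YC13}. In its multi-minded version, \MCKP, each user bids on several alternative demands. Both the demands and their values are private, so an approximation algorithm should come with payments that make honest bidding a dominant strategy.

Chau, Elbassioni and Khonji \cite{CEK14,CEK16} found such a mechanism when all arguments lie in $[0,\frac\pi2-\delta]$. It has ratio $1-\epsilon$, and the exponent of its running time is $O(\cot^2\frac\delta2/\epsilon^2)$. They left the case $\delta=0$ open. This is the last angle at which a PTAS is possible: for larger angles, CKP cannot be approximated without violating the capacity, unless P${}={}$NP \cite{CEK16}.

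In this paper we settle the case $\delta=0$, and then determine how fast a deterministic truthful mechanism can be. Let $N$ be the total number of bids and $b$ the bit length of the numbers. The notation $\widetilde O$ hides a polynomial in $b+\log N$ and a factor depending on the approximation ratio.
\begin{enumerate}
\item For every $t\ge1$, $\MCKP[0,\frac\pi2]$ has a deterministic truthful mechanism with ratio $\frac t{t+1}$ and running time $\widetilde O(N^{\lceil t/2\rceil})$, payments included (Theorem~\ref{thm:main}). In particular, ratio $\frac23$ takes near-linear time.
\item For $t\ge2$ and every $\alpha\in(\frac{t-1}t,\frac t{t+1}]$, deterministic truthful $\alpha$-approximation for any number of users has the same complexity as exact optimization for $t$ users, up to $\widetilde O(1)$ factors (Theorem~\ref{thm:equiv}). This covers all deterministic truthful mechanisms, whether or not they are based on VCG.
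\item A deterministic truthful PTAS exists for every downward-closed region of fixed dimension, convex or not (Theorem~\ref{thm:general}).
\end{enumerate}

The difficulty in \cite{CEK14} is that the polygon replacing the disc depends on the demands of a few guessed users, who can therefore manipulate it. We keep the disc itself, and round on a floating-point grid that is the same for all bids. Discarding a single group of low-value users then pays for the rounding in both coordinates.

\section{Related Work}

Yu and Chau \cite{YC13} gave a truthful $\frac12$-approximation for single-minded CKP in the first quadrant. There is no FPTAS unless P${}={}$NP \cite{W00,YC13}. Without incentives, the whole quadrant has a PTAS \cite{CEK14}, which extends to quadratic constraints of fixed cp-rank \cite{EN14} and to a constant number of time slots \cite{KKEC16}. For CKP, the scheme of \cite{EN14} enumerates sets of up to $3/\epsilon$ users. A convex quadratic constraint of unbounded rank makes the problem APX-hard \cite{KPRS19}.

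Our range follows the plan of Dobzinski and Nisan \cite{DN10} for multi-unit auctions: treat a few users exactly and round the others. Krysta, Telelis and Ventre \cite{KTV13} extended this plan to a constant number of linear constraints. We combine it with two standard devices, color coding \cite{AYZ95} and rounding along a balanced tree (see, e.g., \cite{C18}).

The closest work on running times is by Bringmann, Kulik and W\k{e}grzycki \cite{BKW26}. They approximate the non-strategic knapsack problem with two linear constraints in time $N^{1/(2\epsilon)+O(1)}$. They discard items to create slack and then apply dynamic programming and meet-in-the-middle, an outline that we share. They also prove an equivalence with $k$-SUM up to a factor $N^{O(1)}$. Their algorithm exploits slack in the profits, whereas we must optimize exactly over a fixed range.

Our lower bound rests on Roberts' theorem \cite{R79}. Characterizations of this type were used for auction lower bounds by Lavi, Mu'alem and Nisan \cite{LMN03} and by Dobzinski \cite{D09}. Here the curvature of the disc supplies the unrestricted domain that the theorem needs, for any number of users.

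\section{Problem Definitions and Notations}

\subsection{Multi-minded Knapsack Problems}

We identify complex numbers with vectors in $\RR^2$, compare vectors coordinatewise, and write $[n]=\{1,\dots,n\}$. A nonempty set $K\subseteq\RR^m_+$ is \emph{downward closed} if $0\le y\le z\in K$ implies $y\in K$.

Each user $k\in[n]$ declares a finite list $D_k$ of \emph{bids} $(f,w)$, with demand $f\in K$ and value $w\ge0$. Every list contains the zero bid $(0,0)$, which is its only bid on $0$. The list defines the valuation
\[
v_k(d)=\max\{w:(f,w)\in D_k,\ f\preceq d\}.
\]
Here $\preceq$ may be the coordinatewise order or the variant of it used in \cite{CEK14}. We use only that $\preceq$ is reflexive, that $0\preceq d$, and that $f\preceq d$ implies $f\le d$. We say that $d$ \emph{covers} $f$ if $f\preceq d$.

An allocation $\bd=(d_1,\dots,d_n)$ of nonnegative vectors is \emph{feasible} if $\sum_kd_k\in K$. Problem $\Multi(K)$ asks for a feasible allocation maximizing $v(\bd)=\sum_kv_k(d_k)$; the maximum is $\OPT$. Problem $\MCKP[0,\frac\pi2]$ is the case of the quarter disc
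\[
K=\{z\in\RR^2_+:|z|\le C\}.
\]

Let $N=\sum_k|D_k|$. All input numbers are ratios of $b$-bit integers, and the values are written over a common denominator. Any rational input can be put in this form in polynomial time.

The next problem is exact optimization for $t$ users, all of whom must be served.

\begin{definition}
In $\Sel_t(K)$ we are given $t$ lists of points of $K$ with nonnegative weights, $N$ points in all. A \emph{selection} takes one point from each list, and is \emph{feasible} if its sum lies in $K$. The task is to find a feasible selection of maximum weight, or report that none exists. For the quarter disc we write $\Sel_t$.
\end{definition}

\subsection{Truthful Mechanisms}

A mechanism maps the declared lists to a feasible allocation and payments $p_k$. It is \emph{truthful} if, whatever the others declare, each user maximizes her true value minus her payment by declaring her true list. It is \emph{$\alpha$-socially efficient} if its allocation always satisfies $v(\bd)\ge\alpha\cdot\OPT$. All mechanisms in this paper are deterministic.

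We use two standard facts. First, fix a set $\cS$ of feasible allocations independently of the bids. A \emph{maximal-in-range} rule returns some $\bd\in\cS$ maximizing $v$. With the VCG payments
\[
p_k=W_{-k}-\sum_{j\ne k}v_j(d_j),\qquad W_{-k}=\max_{\bd'\in\cS}\sum_{j\ne k}v_j(d'_j),
\]
it is truthful, and $0\le p_k\le v_k(d_k)$ \cite{NR07}.

Second, suppose that in a truthful mechanism one user changes her declared valuation from $v_k$ to $v'_k$, and her allocated demand changes from $d$ to $d'$. Adding the two incentive constraints gives \emph{weak monotonicity}:
\begin{equation}\label{eq:wmon}
v'_k(d')-v_k(d')\ \ge\ v'_k(d)-v_k(d).
\end{equation}

\section{A Truthful PTAS for $\MCKP[0,\frac\pi2]$}\label{sec:ptas}

\subsection{Creating Slack}

We isolate the one geometric property that the range needs.

\begin{definition}
Let $r,\kappa\ge1$ be integers. A downward-closed set $K$ is \emph{$(r,\kappa)$-regular} if every $z\in K$ has vectors $a_1,\dots,a_r\in\RR^m_+$ with the following property. Whenever $0\le y\le s\le z$, $0<\eta\le1/\kappa$, and $\ip{a_i}y\ge\kappa\eta\ip{a_i}s$ for all $i$, we have $z-y+\eta s\in K$.
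\end{definition}

In the application, $z$ is the total demand, $s$ is the part to be rounded, and $y$ is the part discarded.

\begin{lemma}\label{lem:disc}
The quarter disc is $(1,3)$-regular.
\end{lemma}
\begin{proof}
Take $a_1=z$. From $0\le y\le s\le z$ we get $|y|^2\le\ip zy$, $|s|^2\le\ip zs$ and $\ip ys\ge0$. The vector $z-y+\eta s$ is nonnegative, and
\begin{align*}
|z-y+\eta s|^2&=|z|^2-2\ip zy+|y|^2+2\eta\ip{z-y}s+\eta^2|s|^2\\
&\le|z|^2-\ip zy+3\eta\ip zs\le|z|^2.\qedhere
\end{align*}
\end{proof}

\subsection{A Declaration-independent Range}

Fix an $(r,\kappa)$-regular set $K\subseteq\RR_+^m$ and an integer $t\ge1$. By adding users who make only the zero bid, assume $n\ge t+r$. Set
\[
g=2t+3r,\qquad\eta=\frac1{\kappa g},\qquad M=8t(t+r),\qquad H=\lceil\log_2n\rceil+1,
\]
and let $q$ be the least integer with $2^q\ge2H/\eta$.

\paragraph{Rounding.}
Consider the floating-point grid
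\[
G=\{0\}\cup\{a2^e:a,e\in\ZZ,\ 2^q\le a<2^{q+1}\}.
\]
For $x\in\RR^m_+$, let $\up(x)$ round each coordinate up to $G$. This map is monotone, and $x\le\up(x)\le(1+2^{-q})x$.

Fix a binary tree with at most $H$ levels whose leaves are the users. Given an allocation $\bd$, the \emph{load} of leaf $k$ is $\up(d_k)$. The load of an inner node is $\up(\beta'+\beta'')$, where $\beta'$ and $\beta''$ are the loads of its children. Let $\rho(\bd)$ be the load of the root. Then $\rho$ is monotone in $\bd$. Since $(1+2^{-q})^H\le e^{\eta/2}\le1+\eta$,
\begin{equation}\label{eq:rho}
\sum_kd_k\le\rho(\bd)\le(1+\eta)\sum_kd_k.
\end{equation}

\paragraph{Hashing.}
Take a prime $p\in[MH,2MH]$. Let $P_k$ be the polynomial over $\mathbb F_p$ whose coefficients are the binary digits of $k$. Our hash functions are
\[
h(k)=\big((aP_k(x)+c)\bmod p\big)\bmod M,\qquad x,a,c\in\mathbb F_p,\ a\ne0.
\]
Choose $x,a,c$ uniformly, and let $k\ne k'$. Then $P_k(x)=P_{k'}(x)$ has probability at most $H/p\le1/M$. If these two values differ, they collide with probability at most $1/M$ \cite{CW79}. Hence
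\begin{equation}\label{eq:hash}
\Pr[h(k)=h(k')]\le2/M.
\end{equation}

A \emph{configuration} $\gamma=(h,J)$ consists of a hash function and a set $J$ of $t$ hash values. Its \emph{buckets} are the sets $h^{-1}(j)$ for $j\in J$. The users outside the buckets are \emph{light}, and form a set $L$. There are at most $p^3\binom Mt=(t+r)^{O(t)}H^3$ configurations.

\begin{definition}
For an allocation $\bd$, let $\bd_L$ be obtained by setting the demands outside $L$ to $0$. The set $\cS_\gamma$ consists of the allocations in which at most one user per bucket has a nonzero demand and
\begin{equation}\label{eq:range}
\sum_{k\notin L}d_k+\rho(\bd_L)\in K.
\end{equation}
The range is $\cS=\bigcup_\gamma\cS_\gamma$.
\end{definition}

The range does not depend on the bids or on their bit length. By \eqref{eq:rho}, its allocations are feasible. Since $\rho$ is monotone, $\cS$ is \emph{closed under decreasing demands}.

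\begin{lemma}\label{lem:approx}
$\max_{\bd\in\cS}v(\bd)\ge\frac t{t+r}\OPT$.
\end{lemma}
\begin{proof}
Let $\bd^*$ be optimal. In this proof we refer to users by rank, so that the values $x_k=v_k(d^*_k)$ are nonincreasing, and we put $x_k=0$ for $k>n$. Write $x(S)=\sum_{k\in S}x_k$ and $w=\sum_{k>t+r}x_k$. Then
\begin{equation}\label{eq:next}
x_{t+1}+\dots+x_{t+r}\le\frac r{t+r}(\OPT-w).
\end{equation}

\emph{Choosing the configuration.} For a random $h$, let $X$ be the set of users $k>t+r$ with $h(k)\in h([t])$. By \eqref{eq:hash}, the probability that some user in $[t]$ collides with another user in $[t+r]$ is at most $2t(t+r)/M=\frac14$. The expectation of $x(X)$ is at most $2tw/M=\frac w{4(t+r)}$. By Markov's inequality, some $h$ has no such collision and satisfies
\begin{equation}\label{eq:X}
x(X)\le\frac w{2(t+r)}.
\end{equation}
Take $\gamma=(h,h([t]))$. Each bucket holds one user of $[t]$, and otherwise only users of $X$.

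\emph{Choosing the users to discard.} Deal the users $k>t$ cyclically into the groups
\[
B_j=\{t+j,\ t+j+g,\ t+j+2g,\dots\}\cap[n],\qquad j\in[g].
\]
If $k\in B_j$ and $k\ne t+j$, then $x_k$ is at most the average of $x$ over the $g-r$ consecutive ranks ending at $k$. For fixed $j$, these intervals of ranks are disjoint and lie beyond $t+r$. As $g-r=2(t+r)$,
\begin{equation}\label{eq:B}
x(B_j)\le x_{t+j}+\frac w{2(t+r)}.
\end{equation}
Put $z=\sum_kd^*_k$ and $s=\sum_{k>t}d^*_k$, and let $a_1,\dots,a_r$ be the vectors given by regularity at $z$. For each $i$, pick a group whose total demand has the largest inner product with $a_i$. Let $Y$ be the union of these at most $r$ groups, and $y=\sum_{k\in Y}d^*_k$. Then $\ip{a_i}y\ge\ip{a_i}s/g=\kappa\eta\ip{a_i}s$ for all $i$. Hence $z-y+\eta s\in K$.

\emph{The allocation.} Obtain $\bd$ from $\bd^*$ by giving $0$ to the users in $X\cup Y$. By \eqref{eq:rho}, the vector in \eqref{eq:range} is at most
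\[
(z-s)+(1+\eta)(s-y)\le z-y+\eta s,
\]
so $\bd\in\cS_\gamma$. By \eqref{eq:next}--\eqref{eq:B}, the value lost is at most
\[
\frac r{t+r}(\OPT-w)+\frac{(r+1)w}{2(t+r)}\le\frac r{t+r}\OPT.\qedhere
\]
\end{proof}

\subsection{Computing the Allocation and the Payments}

Every demand of an allocation in $\cS$ can be replaced by the best declared demand that it covers. This preserves its value and keeps the allocation in $\cS$. To maximize over $\cS$, it is therefore enough to choose one bid per user.

For such allocations, each coordinate of each load is either $0$ or an element of $G\cap[2^{-b},2^{b+H}]$. Let $\cB$ be the set of vectors with these coordinates, so that
\[
|\cB|\le\big(2^q(2b+H)+2\big)^m.
\]
For a configuration $\gamma$ and $\beta\in\cB$, define two quantities, with $\max\emptyset=-\infty$:
\begin{itemize}
\item $F_\gamma(\beta)$ is the largest total value of one bid per light user, subject to $\rho(\bd_L)=\beta$.
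\item $E_\gamma(\beta)$ is the largest total value of at most one bid per bucket, subject to $\beta$ plus the chosen demands lying in $K$.
\end{itemize}
The light users and the buckets are disjoint, so Algorithm~\ref{alg} maximizes $v$ over $\cS$.

\begin{algorithm}[ht]
\caption{\textsc{Multi-MIR}$(\{D_k\}_{k\in[n]},K,t)$}\label{alg}
\begin{algorithmic}[1]
\For{each configuration $\gamma$}
\State Compute $F_\gamma(\beta)$ for all $\beta\in\cB$ by dynamic programming on the tree
\State Compute $E_\gamma(\beta)$ for each $\beta\in\cB$ by a call to $\Sel_t(K)$
\EndFor
\State \Return an allocation attaining $\max_{\gamma,\beta}\big(F_\gamma(\beta)+E_\gamma(\beta)\big)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:opt}
The allocation and all VCG payments can be computed with $A$ calls to $\Sel_t(K)$ and $AN$ additional time, where
\[
A=(t+r)^{O(t)}\big(\kappa(t+r)(b+\log N)\big)^{O(m)}.
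\]
Each call has at most $2N$ points, with numbers of $O(b+\log(\kappa N))$ bits.
\end{lemma}
\begin{proof}
Fix $\gamma$. At each node of the tree, store the best value attaining each load in $\cB$, allowing only the zero bid to users outside $L$. The table of an inner node is obtained by trying all pairs of entries of its children. This gives $F_\gamma$ in $O(N+n|\cB|^2)$ arithmetic and rounding operations.

For $E_\gamma(\beta)$, form one list per bucket, containing the zero bid and all bids of its users. Add $\beta$ to the points of the first list, delete points outside $K$, and call $\Sel_t(K)$.

The number $W_{-k}$ is the same maximum over $(\gamma,\beta)$, computed with $D_k$ reduced to the zero bid. If $k$ is light, only the tables on the path from $k$ to the root change. Recomputing them for every light $k$ takes $O(nH|\cB|^2)$ operations. If $k$ is in a bucket, $E_\gamma(\beta)$ can change only when the selection already found uses a nonzero bid of $k$. There are at most $t$ such users, and each needs one more call.

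Thus a configuration costs $(t+1)|\cB|$ calls and $O(N+nH|\cB|^2)$ operations, on numbers of $O(b+H+q)$ bits. Multiplying by the number of configurations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:select}
$\Sel_t$ can be solved deterministically in time $N^{\lceil t/2\rceil}(t+b+\log N)^{O(1)}$.
\end{lemma}
\begin{proof}
List the sums and weights of all selections from the first $\lceil t/2\rceil$ lists, and call this collection $P$. Define $Q$ likewise from the other lists. For each $z\in P$ we need the heaviest point of $Q$ within distance $C$ of $-z$.

Sort $Q$ by weight and build a balanced binary tree on this order. At each node, build a nearest-neighbor structure for the points below it. For $\ell$ planar points, a Voronoi diagram with point location takes $O(\ell\log\ell)$ operations to build and $O(\log\ell)$ per query \cite{SH75,K83}. The geometric tests are signs of constant-degree polynomials in the coordinates, and are evaluated exactly.

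One query decides whether a subtree has a point within distance $C$ of $-z$. If the root has one, descend, taking the heavier child whenever it has one. Each $z$ costs $O(\log^2|Q|+1)$ operations, and $|P|,|Q|\le N^{\lceil t/2\rceil}$.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $t\ge1$, $\MCKP[0,\frac\pi2]$ has a deterministic, truthful, $\frac t{t+1}$-socially efficient mechanism that computes the allocation and all payments in time
\[
(t+1)^{O(t)}\,N^{\lceil t/2\rceil}\,(b+\log N)^{O(1)}.
\]
In particular, for every $\epsilon\in(0,1)$, ratio $1-\epsilon$ is achieved in time $\widetilde O(N^{\frac1{2\epsilon}+\frac12})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:disc}, we may run Algorithm~\ref{alg} with $m=2$, $r=1$ and $\kappa=3$. It is maximal in range, hence truthful with VCG payments. Lemma~\ref{lem:approx} gives the ratio, and Lemmas~\ref{lem:opt} and~\ref{lem:select} give the time. For the last statement take $t=\lceil1/\epsilon\rceil-1$.
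\end{proof}

\section{Optimality among Truthful Mechanisms}\label{sec:lower}

Throughout this section, $t\ge2$ and $\alpha>\frac{t-1}t$ are fixed, and $\omega=(3+4\ii)/5$. We begin with a bound for all algorithms, adapted from the reduction of Kulik and Shachnai \cite{KS10} for two linear constraints. The $t$-SUM problem asks whether some $t$ of the integers $a_1,\dots,a_n$ add up to zero.

\begin{lemma}\label{lem:sum}
$t$-SUM reduces to one call of any $\alpha$-approximation algorithm for $\MCKP[0,\frac\pi2]$, on $n$ single-minded users.
\end{lemma}
\begin{proof}
Let $B=2\max_k|a_k|+1$ and $C=tB$. User $k$ bids value $1$ on $\omega(B+\ii a_k)$, which lies in the quarter disc. The total demand of a set $S$ of users has squared magnitude $|S|^2B^2+(\sum_{k\in S}a_k)^2$. So $\OPT=t$ on yes-instances, and $\OPT\le t-1<\alpha t$ on no-instances.
\end{proof}

The exponent $\lceil t/2\rceil$ is that of meet-in-the-middle for $t$-SUM. To our knowledge this has not been improved for even $t$, but small improvements are now known for odd $t$ \cite{CIMY26}. The main result of this section does not depend on any conjecture about $t$-SUM.

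\begin{theorem}\label{thm:equiv}
Let $t\ge2$, $\alpha\in(\frac{t-1}t,\frac t{t+1}]$ and $c\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\MCKP[0,\frac\pi2]$ has a deterministic, truthful, $\alpha$-socially efficient mechanism with running time $\widetilde O(N^c)$.
\item[(ii)] $\Sel_t$ has a deterministic algorithm with running time $\widetilde O(N^c)$.
\end{enumerate}
\end{theorem}

Lemmas~\ref{lem:disc}, \ref{lem:approx} and~\ref{lem:opt} show that (ii) implies (i). For the converse, fix a mechanism as in (i). We add two artificial solutions to an instance of $\Sel_t$. We then show that the value at which the mechanism switches to an artificial solution reveals the exact optimum.

\subsection{Adding Two Reference Solutions}

Scale the instance of $\Sel_t$ so that $C=1$, and put $s=1/(2t^3)$ and $\xi=s^2/(15t)$. Call the instance \emph{local} if all its points are within distance $5\xi$ of $\omega/t$.

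\begin{lemma}\label{lem:local}
An instance of $\Sel_t$ reduces in time $\widetilde O(N)$ to a constant number of local instances, each with at most $N$ points of $O(b)$ bits.
\end{lemma}
\begin{proof}
Partition $[0,1]^2$ into squares of side $\xi$, and try all ways of restricting each list to one square. Let $c_j$ be a corner of the square of list $j$, and let $z=\sum_jc_j$. The sum of every selection is within $2t\xi$ of $z$. If $\big||z|-1\big|>2t\xi$, then all selections are feasible or none is, and this case is trivial.

Otherwise, since rational points are dense on the unit circle, there is a rational $\zeta$ with $|\zeta|=1$ and $|\zeta z-\omega|\le3t\xi$. Only a constant number of points $z$ occur, so these $\zeta$ can be tabulated. Replace each point $d$ of list $j$ by $\zeta(d-c_j+z/t)$. This multiplies the sum of every selection by $\zeta$, and so preserves feasibility. The new points are within $2\xi+3\xi$ of $\omega/t$.
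\end{proof}

Now fix a local instance, and let $\cF$ be its set of feasible selections. Put $a_1=\dots=a_{t-1}=1$ and $a_t=1-t$. The \emph{options} of user $j\in[t]$ fall into three classes:
\begin{itemize}
\item class $0$ consists of the points of list $j$;
\item class $1$ is the reference point $\omega(1/t+\ii sa_j)$;
\item class $2$ is the reference point $\omega(1/t+\ii sta_j)$.
\end{itemize}
All options are within $\frac1{2t}$ of $\omega/t$, so they lie in the quarter disc. The selection of all class-$1$ options has sum $\omega$ and is feasible. The same holds for class $2$.

\begin{lemma}\label{lem:mixed}
A selection of one option per user that uses more than one class is infeasible.
\end{lemma}
\begin{proof}
Let $S_1$ and $S_2$ be the sets of users taking classes $1$ and $2$. The integer $a(S)=\sum_{j\in S}a_j$ has absolute value less than $t$, and vanishes only for $S=\emptyset$ and $S=[t]$. Hence $\ell=a(S_1)+t\,a(S_2)$ is a nonzero integer. The sum of the selection is within $5t\xi=s^2/3$ of $\omega(1+\ii s\ell)$. Its magnitude is therefore at least $\sqrt{1+s^2}-s^2/3>1$.
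\end{proof}

\subsection{Characterizing the Mechanism}

A \emph{profile} $u$ gives a real number $u_j(o)$ to each option $o$ of each user $j$. We write $u=(x;y,y')$, where $x$ lists the entries of class $0$, and $y,y'\in\RR^t$ list those of classes $1$ and $2$. A scalar stands for a constant vector. A nonnegative rational profile is an input to the mechanism, with $t$ users and $C=1$.

A profile is \emph{safe} if it is nonnegative and some feasible selection $\tau$ of options, its \emph{witness}, satisfies
\begin{equation}\label{eq:safe}
\alpha\sum_ju_j(\tau_j)>(t-1)\max_{j,o}u_j(o).
\end{equation}
The safe profiles with a given witness form a convex set, which is open relative to the nonnegative orthant. Fix a rational $\theta$ with $1<\theta<\alpha t/(t-1)$. For $\Omega>0$, a profile with all entries in $[\Omega,\theta\Omega]$ is safe, with every feasible selection as a witness.

On a safe rational profile, \eqref{eq:safe} forces the mechanism to give every user positive value. So each user's demand covers at least one of her options. Any selection of covered options is feasible. By Lemma~\ref{lem:mixed}, all covered options of all users belong to a single class. We call it the \emph{class of the profile}.

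We say that a change from $u$ to $u'$ \emph{favors} class $c$ if
\[
u'_j(o)-u_j(o)>u'_j(o')-u_j(o')
\]
for every user $j$, every option $o$ of $j$ in class $c$, and every option $o'$ of $j$ outside class $c$.

\begin{lemma}\label{lem:pad}
The class extends to a function $f$ on all real profiles with the following property. If $f(u)=c$ and the change from $u$ to $u'$ favors $c$, then $f(u')=c$.
\end{lemma}
\begin{proof}
First let $u$ and $u'$ be safe and rational. For a large rational $\Omega$, the profile $\bar u=\frac12(u+u')+\Omega$ is safe with every witness. By convexity, the segments from $u$ to $\bar u$ and from $\bar u$ to $u'$ are safe. Movement along each of them favors $c$.

Divide the segments into short rational steps, and carry out each step one user at a time. If the steps are short enough, compactness shows that all intermediate profiles are safe. Suppose that the class changes from $c$ to another class when user $j$ moves. Her old demand covers only options in class $c$, and her new demand covers only options outside it. So her value for the old demand increases by strictly more than her value for the new one. This contradicts \eqref{eq:wmon}. Hence $u'$ has class $c$.

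For any other real profile $u$, take $\Omega$ large and a sequence of safe rational profiles tending to $u+\Omega$. Let $f(u)$ be a class that occurs infinitely often in the sequence. Favoring is an open condition and is unaffected by adding constants. So the property passes to $f$.
\end{proof}

We use the following form of Roberts' theorem. Its hypothesis is known as positive association of differences.

\begin{theorem}[Roberts \cite{R79}; see also \cite{LMN09}]\label{thm:roberts}
Let $A$ be a finite set with $|A|\ge3$, and let $\varphi:(\RR^t)^A\to A$ be onto. Suppose that $\varphi(\hat y)=c$ whenever $\varphi(y)=c$ and $\hat y^c_j-y^c_j>\hat y^{c'}_j-y^{c'}_j$ for all $j$ and all $c'\ne c$. Then there are a nonzero $\lambda\in\RR^t_+$ and reals $\mu_c$ such that, for every $y$, the element $\varphi(y)$ maximizes $\ip\lambda{y^c}+\mu_c$ over $c\in A$.
\end{theorem}

The theorem does not apply to the individual selections in $\cF$, because a user cannot distinguish two selections that give her the same point. We apply it with all of class $0$ as one alternative. For $y\in\RR^t$, let $x\oplus y$ be obtained by adding $y_j$ to every entry of $x$ that belongs to user $j$.

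\begin{lemma}\label{lem:gamma}
Suppose $\cF\ne\emptyset$. There are a function $\Gamma$ and weights $\lambda_j\ge1-1/\theta$, with $\sum_j\lambda_j=1$, such that $f(x;y,y')$ is always a class of largest score. The scores of classes $0,1,2$ are
\[
\Gamma(x),\qquad\ip\lambda y,\qquad\ip\lambda{y'}.
\]
Moreover, $\Gamma$ is nondecreasing, $\Gamma(x\oplus y)=\Gamma(x)+\ip\lambda y$, and $\Gamma(0)\le0$.
\end{lemma}
\begin{proof}
Call a profile \emph{simple} if it has one rational value $\eta>0$ on the options of a feasible selection and $0$ elsewhere. It is safe. Since every user receives positive value, its class is the class of that selection.

Fix $x$, and let $\varphi(y^0,y^1,y^2)=f(x\oplus y^0;y^1,y^2)$. Each class $c$ has a simple profile. If $y^c$ is large and the other two arguments are $0$, the change from that profile favors $c$. By Lemma~\ref{lem:pad}, $\varphi$ is onto and satisfies the hypothesis of Theorem~\ref{thm:roberts}. Normalize its weights $\lambda^x$ to have sum $1$, and its constants so that $\mu^x_1=0$. Define $\Gamma(x)=\mu^x_0$.

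\emph{The weights do not depend on $x$.} Suppose $\ip{\lambda^x}{y-y'}>\mu^x_2$. For small $\eta>0$ and large $\Omega$ we have $f(x-\Omega;y-\eta,y')=1$. For any $\hat x$ and large enough $\hat\Omega$, the change to $(\hat x-\hat\Omega;y,y')$ favors class $1$. Hence $\ip{\lambda^{\hat x}}{y-y'}\ge\mu^{\hat x}_2$. This containment of half-spaces, together with the symmetric one, shows that $\lambda=\lambda^x$ and $\mu_2=\mu^x_2$ are independent of $x$.

\emph{The constants.} The simple profiles $(0;\eta,0)$ and $(0;0,\eta)$ give $|\mu_2|\le\eta$ and $\Gamma(0)\le\eta$ for all rational $\eta>0$. So $\mu_2=0$ and $\Gamma(0)\le0$.

\emph{Properties of $\Gamma$.} As the scalar $\ell$ grows, $f(x\oplus y;\ell,\ell)$ leaves class $0$ at a threshold. This threshold equals both $\Gamma(x\oplus y)$ and $\Gamma(x)+\ip\lambda y$. Next let $x\le\hat x$ and $\ell>\Gamma(\hat x)$. Then $f(\hat x;\ell,\ell-1)=1$, so $f(x;\ell+\eta,\ell-1)=1$ for all $\eta>0$. Hence $\Gamma(x)\le\Gamma(\hat x)$.

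\emph{The weights are positive.} Let $y'_j=0$, and $y'_i=\theta$ for $i\ne j$. The profile $(0;1,y')$ is safe. User $j$ receives positive value, so the class is $1$. Thus $1\ge\theta(1-\lambda_j)$.
\end{proof}

It remains to identify $\Gamma$.

\begin{lemma}\label{lem:exact}
If $\cF\ne\emptyset$, then $\displaystyle\Gamma(x)=\max_{\sigma\in\cF}\sum_j\lambda_jx_j(\sigma_j)$ for all $x$.
\end{lemma}
\begin{proof}
\emph{Lower bound.} Fix $\tau\in\cF$. Let $x^\Omega$ have value $\Omega$ on the options $\tau_j$, and $0$ on the other options of class $0$. Take rationals $\Omega>2\eta>0$. Move from the simple profile $(x^\eta;0,0)$ to $(x^\Omega;\Omega-2\eta,\Omega-2\eta)$ in short steps, one user at a time. Both ends are safe with witness $\tau$, so all intermediate profiles can be kept safe.

While the class is $0$, user $j$ has positive value, so her demand covers $\tau_j$. In each of her moves, the value of $\tau_j$ rises by more than the values of her reference points. By \eqref{eq:wmon}, the class stays $0$. Thus $\Gamma(x^\Omega)\ge\Omega-2\eta$, and letting $\eta\to0$ gives $\Gamma(x^\Omega)\ge\Omega$.

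Given $x$, put $y_j=x_j(\tau_j)-\Omega$. For large $\Omega$ we have $x\ge x^\Omega\oplus y$. By Lemma~\ref{lem:gamma},
\[
\Gamma(x)\ge\Omega+\ip\lambda y=\sum_j\lambda_jx_j(\tau_j).
\]

\emph{Upper bound.} By Lemma~\ref{lem:gamma}, $\Gamma$ is $1$-Lipschitz in the maximum norm. We claim that every $x$ has a selection $\sigma\in\cF$ such that
\begin{equation}\label{eq:sub}
\Gamma(x+e)\ge\Gamma(x)+\lambda_je_j(\sigma_j)
\end{equation}
for every $j$ and every $e$ that is supported on the entries of user $j$ and has $\|e\|_\infty\le1$.

First let $x$ be rational. Choose rationals $\eta\in(0,1)$ and $\ell\in(\Gamma(x)-\eta,\Gamma(x))$, and a large rational $\Omega$. The profile $(x+\Omega;\ell+\Omega,\ell+\Omega)$ is safe and has class $0$. Let $\sigma_j$ be a most valuable option covered by the demand of user $j$. Then $\sigma\in\cF$.

For $j$ and rational $e$ as above, add $e_j(o)-e_j(\sigma_j)+\eta$ to each class-$0$ option $o$ of user $j$. The profile remains safe because $\Omega$ is large. Her value for her old demand rises by at least $\eta$, and her values for the reference points do not change. By \eqref{eq:wmon}, the class is still $0$. Therefore
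\[
\Gamma(x+e)+\lambda_j\big(\eta-e_j(\sigma_j)\big)\ge\ell>\Gamma(x)-\eta.
\]
This is \eqref{eq:sub} with an error of at most $2\eta$, and by continuity it holds for real $e$ as well. Now let $\eta\to0$, let the rational $x$ tend to any given real point, and pass to a subsequence on which $\sigma$ is constant. The claim follows.

By Rademacher's theorem, $\Gamma$ is differentiable almost everywhere. At a point of differentiability, \eqref{eq:sub} shows that the derivative is the linear form $e\mapsto\sum_j\lambda_je_j(\sigma_j)$ for some $\sigma\in\cF$. The derivative of a mollification of $\Gamma$ therefore lies everywhere in the convex hull of these forms. Integrating from $0$ to $x$, and letting the mollification tend to $\Gamma$, gives
\[
\Gamma(x)-\Gamma(0)\le\max_{\sigma\in\cF}\sum_j\lambda_jx_j(\sigma_j).
\]
Since $\Gamma(0)\le0$, the lemma follows.
\end{proof}

\subsection{Recovering the Exact Optimum}

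\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
It remains to show that (i) implies (ii). Clear the common denominator, so that the weights $w(o)$ are integers below $2^b$. We first compute the optimal weight of a local instance.

To \emph{query} a rational profile, add a constant that puts all its entries in an interval $[\Omega,\theta\Omega]$, run the mechanism, and read off the class. The constant shifts all three scores equally. If the entries have $O(b)$ bits, so does the constant.
\begin{enumerate}
\item Query $(1;0,0)$. If $\cF=\emptyset$, the class cannot be $0$. If $\cF\ne\emptyset$, it is $0$ by Lemma~\ref{lem:exact}. So we may continue with $\cF\ne\emptyset$.
\item Let $\chi^j$ be the $j$th unit vector of $\RR^t$. For $\ell\in[0,1]$, the query $(-1;\chi^j,\ell)$ returns class $1$ or class $2$. These imply $\lambda_j\ge\ell$ and $\lambda_j\le\ell$, respectively. Since $\lambda_j\ge1-1/\theta$, binary search with $O(b)$ queries finds a rational $\tilde\lambda_j>0$ with $|\lambda_j/\tilde\lambda_j-1|\le1/(8t2^b)$.
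\item Set $x_j(o)=w(o)/\tilde\lambda_j$. By Lemma~\ref{lem:exact}, $\Gamma(x)$ is within $\frac18$ of the optimal weight. Binary search over $\ell$, with $O(b)$ queries $(x;\ell,\ell)$, determines $\Gamma(x)$ to within $\frac18$. Rounding to the nearest integer gives the optimal weight.
\end{enumerate}
By Lemma~\ref{lem:local}, this computes the optimal weight of any instance. To find an optimal selection, repeatedly halve a list and keep a half that preserves the optimal weight. This takes $O(\log N)$ such computations. In total, the mechanism is run $O(b\log N)$ times, each time on $t$ users and at most $N+3t$ bids of $O(b)$ bits.
\end{proof}

\section{A Truthful PTAS for Downward-closed Regions}

The range of Section~\ref{sec:ptas} needs only regularity, which holds well beyond the disc.

\begin{lemma}\label{lem:regular}
Every downward-closed $K\subseteq\RR^m_+$ is $(m,1)$-regular. Suppose that $K$ is defined in $\RR^m_+$ by $r$ inequalities $Q_i(z)\le C_i$, where each $Q_i$ is a polynomial with nonnegative coefficients and degree at most $\Delta\ge1$. Then $K$ is $(r,2\Delta)$-regular.
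\end{lemma}
\begin{proof}
For the first statement, take the unit vectors. Then $y\ge\eta s$, so $0\le z-y+\eta s\le z$.

For the second, take $a_i=\nabla Q_i(z)$. Consider a monomial, written as a product of at most $\Delta$ coordinates, and suppose that it is positive at $z$. For its $l$th factor, let $\bar y_l,\bar s_l\in[0,1]$ be the corresponding coordinates of $y$ and $s$, divided by that of $z$. Since $\eta\sum_l\bar s_l\le\frac12$,
\[
\prod_l(1-\bar y_l+\eta\bar s_l)\le\prod_l(1-\bar y_l)+\prod_l(1+\eta\bar s_l)-1\le1-\frac1\Delta\sum_l\bar y_l+2\eta\sum_l\bar s_l.
\]
A monomial that vanishes at $z$ also vanishes at $z-y+\eta s$, and contributes nothing to $\ip{a_i}y$ or $\ip{a_i}s$. Multiplying by the values of the terms of $Q_i$ at $z$ and summing,
\[
Q_i(z-y+\eta s)\le Q_i(z)-\tfrac1\Delta\ip{a_i}y+2\eta\ip{a_i}s\le Q_i(z).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
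Fix $m$ and $t$, and let $K\subseteq\RR^m_+$ be downward closed and given by a membership oracle. Then $\Multi(K)$ has a deterministic, truthful, $\frac t{t+m}$-socially efficient mechanism with running time $N^t(b+\log N)^{O(m)}$, up to a constant factor. If $K$ is defined by a fixed number $r$ of polynomial inequalities of fixed degree, as in Lemma~\ref{lem:regular}, then ratio $\frac t{t+r}$ is achieved within the same bound.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:regular}, \ref{lem:approx} and~\ref{lem:opt}, and solve $\Sel_t(K)$ by trying all selections.
\end{proof}

For example, $r$ AC lines or time slots, each with its own rating and with first-quadrant demands, give $r$ quadratic constraints in dimension $2r$. They admit a truthful $(1-\epsilon)$-approximation in time $\widetilde O(N^{\lceil r/\epsilon\rceil-r})$.

\section{Conclusion}

Multi-minded AC power allocation has a deterministic truthful PTAS on the whole first quadrant. For ratios in $(\frac{t-1}t,\frac t{t+1}]$, the best running time of a deterministic truthful mechanism is that of $\Sel_t$, and a maximal-in-range mechanism attains it. We have not determined the exponent of $\Sel_t$ itself. It is at least that of $t$-SUM and at most $\lceil t/2\rceil$. It also remains open whether randomized mechanisms, or algorithms that ignore incentives, can be polynomially faster.

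\end{document}
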